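\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\gh}{\mathrm{gh}}

\title{Cosmology with a misaligned ghost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relic abundance of the spin-two ghost of quadratic gravity when its mass $m$ is far below the Hubble rate of inflation. Inflation leaves scalar perturbations conformally flat, whereas the adiabatic mode of Einstein gravity is not. The ordinary curvature perturbation therefore displaces the ghost from equilibrium. We reduce the scalar perturbations of the radiation era, at all wavelengths, to two coupled oscillators. They leave behind dust of negative density, $\rho_\gh=-C_\R\PP_\R\,(a/a_m)\rho_r$, where $a_m$ is the scale factor at $H=m$, and we prove that $C_\R>0.3$. This result does not involve the energy scale of inflation. If reheating ends well before $H=m$ and the small-scale curvature spectrum is $\PP_\R\sim10^{-9}$, the ghost outweighs dark matter by a factor of about $10^3$ or more for every mass allowed by laboratory tests. For $m$ up to about $10^8$~GeV it stops the expansion before it can decay. The previous overclosure argument was restricted to $m\lesssim10$~MeV and relied on an isocurvature mode. We show that it overestimates the energy of that mode, which by itself would leave a viable window.
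\end{abstract}

\section{Introduction}
\label{sec:intro}

Gravity becomes renormalizable when the squares of the scalar curvature and of the Weyl tensor are added to the Einstein action \cite{Stelle}. The Weyl term brings with it a massive spin-two ghost, whose quantum interpretation is still debated \cite{SalvioRev}. It is therefore useful to have constraints on the ghost mass $m$ that follow from the linear field equations and do not involve ghost decay or scattering.

Cosmology provides such constraints. Inflationary perturbations in the presence of the Weyl term were studied in Refs.~\cite{Clunan,Deruelle,IT,Salvio}. If $m$ is much smaller than the inflationary Hubble rate $H_{inf}$, two scalar modes survive outside the horizon. One is the curvature perturbation $\R$. The other is an isocurvature mode $B_0$, of amplitude $H_{inf}/M_P$, in the shift vector. The latter makes the Bardeen potentials grow. This growth was interpreted as a physical instability in Ref.~\cite{DeFelice23} and as a gauge effect in Refs.~\cite{IT,Salvio,Palomares}. Ref.~\cite{DeFelice26} showed that it enters through an inverse gradient, and that the electric Weyl tensor decays during inflation.

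Less is known about the subsequent evolution. Refs.~\cite{Jeans,Bessa} treat the growth of perturbations in pressureless matter. The work closest to ours is that of Ivanov and Tokareva \cite{IT}, who followed $B_0$ into the radiation era and concluded that its oscillations overclose the Universe before nucleosynthesis. Their exclusion covers $0.1~\text{eV}\lesssim m\lesssim10$~MeV and disappears for a sufficiently low scale of inflation. In their analysis $\R$ generates only the standard adiabatic mode.

In this paper we show that $\R$ itself excites the ghost, and that this is the dominant effect. As long as $H\gg m$, the Weyl term holds the Weyl tensor at zero. Einstein gravity, which takes over at $H\ll m$, requires a Weyl tensor proportional to $\R$. The mismatch oscillates at frequency $m$. We follow this process at all wavelengths and obtain the abundance in terms of a transfer function. We find this function in closed form at long wavelengths and bound it from both sides at short wavelengths.

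This strengthens the result of Ref.~\cite{IT} in two ways. The exclusion no longer depends on $H_{inf}$, and for hot enough reheating it extends ten orders of magnitude higher in mass. It also corrects that result. The energy of a long $B_0$ wave is smaller than assumed there by a factor $(k/a_mm)^4/9$, so that $B_0$ alone does not rule out a light ghost.

Several ingredients have precedents. The mechanism is a version of vacuum misalignment \cite{misalign}. A relic spectrum peaked at $k\sim a_mm$ is familiar from the longitudinal mode of a massive vector \cite{GMR}. Relic densities proportional to the curvature power spectrum have been found for spectator fields \cite{Garani} and for moving axions \cite{Eroncel}. In bigravity, oscillating anisotropy is known to gravitate as dust \cite{bigravity}. The factor $k^2/a^2$ in the canonical normalization of the scalar ghost appears in Ref.~\cite{DeFelice23}. To our knowledge, the excitation of the Weyl ghost by $\R$ and its abundance have not been obtained before.

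Section~\ref{sec:setup} introduces the model and our assumptions. In Section~\ref{sec:infl} we carry the inflationary initial conditions through reheating. Section~\ref{sec:late} gives the ghost abundance and the constraints, which we discuss in Section~\ref{sec:concl}. The linear equations are derived in Appendix~\ref{app:eqs}. Appendix~\ref{app:energy} checks the ghost energy density against the Friedmann constraint. Appendix~\ref{app:proof} proves the properties of the transfer functions.

\section{Preliminaries}
\label{sec:setup}

In the Einstein frame the action is
\be
\label{eq:action}
S=\frac{M_P^2}{2}\int d^4x\sqrt{-g}\left(R-\frac{1}{2m^2}C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\right)+S_{\rm matter}\,,
\ee
with signature $(-+++)$, $M_P=2.4\times10^{18}$~GeV and $m^2>0$. The scalaron that comes from the $R^2$ term is included in $S_{\rm matter}$, and may be the inflaton. After reheating it is not sourced by traceless radiation.

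The ghost adds a Yukawa term of relative strength $-4/3$ to the Newtonian potential \cite{Stelle}. Torsion balances limit the range of a Yukawa force of gravitational strength to $38.6~\mu$m \cite{Lee}, so we take
\be
m\gtrsim5~\text{meV}\,.
\ee
This is more conservative than the limit of $0.1$~eV used in Ref.~\cite{IT}. The ghost width is $|\Gamma|\sim m^3/M_P^2$, so the ghost survives until today if $m\lesssim10$~MeV \cite{IT}.

The Weyl term does not affect the Friedmann background. We describe scalar perturbations by the Bardeen potentials,
\be
ds^2=a^2\left[-(1+2\Psi)d\eta^2+(1+2\Phi)d{\bf x}^2\right],\qquad W\equiv\Psi-\Phi\,.
\ee
The electric Weyl tensor is $(\partial_i\partial_j-\frac13\delta_{ij}\Delta)W/(2a^2)$. Consider matter with equation of state $w$, velocity $\partial_iv$ and no anisotropic stress. With $\HH=a'/a$, the field equations are (see Appendix~\ref{app:eqs})
\begin{subequations}
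\label{eq:lin}
\begin{align}
k^2\Phi+3\HH(\Phi'-\HH\Psi)-\frac{k^4W}{3a^2m^2}&=\frac{a^2\delta\rho}{2M_P^2}\,,\label{eq:00}\\
\Phi'-\HH\Psi-\frac{k^2W'}{3a^2m^2}&=\frac{a^2(1+w)\rho\,v}{2M_P^2}\,,\label{eq:0i}\\
W''+\frac{k^2}{3}W&=-a^2m^2(\Psi+\Phi)\,.\label{eq:ij}
\end{align}
\end{subequations}
The lapse $A$, shift $\partial_iB$ and curvature $\R$ of the comoving slicing are defined by
\be
\label{eq:com}
B=-v\,,\qquad\Phi=\R+\HH B\,,\qquad\Psi=A+B'+\HH B\,.
\ee

We make the following assumptions.
\begin{itemize}
\item Inflation is of the single-field slow-roll type, with $H_{inf}\gg m$.
\item Reheating ends while $H\gg m$ and produces a perfect radiation fluid. Later reheating is discussed in Sec.~\ref{sec:bounds}.
\item Perturbations obey the linear equations \eqref{eq:lin}, and the expansion responds to the expectation value of their energy. This covers the classical theory and the negative-norm quantization of Ref.~\cite{IT}. It does not cover prescriptions that remove the ghost solutions, such as that of Ref.~\cite{fakeon}.
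\end{itemize}
The primordial tensor and vector spectra are of order $m^2/M_P^2$ \cite{Clunan,IT}, and we neglect them.

\section{Inflation and reheating}
\label{sec:infl}

\subsection{Initial conditions}

We use the following results of Refs.~\cite{IT,Salvio}. For $m\ll H_{inf}$ the scalar perturbations are conformally flat, $W=0$, up to relative corrections of order $m^2/H_{inf}^2$. Outside the horizon
\be
\label{eq:inf}
A=0\,,\qquad\R=\text{const}\,,\qquad B=B_0+\R\eta\,.
\ee
At leading order in the slow-roll parameter $\epsilon$, the fields $\R$ and $kB_0$ are uncorrelated and have the spectra
\be
\label{eq:spectra}
\PP_\R=\frac{H_{inf}^2}{8\pi^2\epsilon M_P^2}\,,\qquad
\PP_B=\frac{3H_{inf}^2}{8\pi^2M_P^2}=3\epsilon\,\PP_\R\,.
\ee

Let us show that Eq.~\eqref{eq:inf} persists through reheating. For $k\ll\HH$, $A=0$ and constant $\R$, Eq.~\eqref{eq:ij} is a total derivative for any $a(\eta)$. Its integral is
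\be
\label{eq:first}
W'=-m^2\left(a^2B+\R\int^\eta a^2d\eta\right),\qquad W=B'-\R\,.
\ee
The integration constant is fixed at horizon exit, and becomes negligible as $a$ grows. A second integration gives
\be
\label{eq:Wsmall}
W=O(m^2/H^2)\times(|\R|+\HH|B_0|)\,.
\ee
Hence $B'=\R$ for as long as $H\gg m$, however the equation of state changes.

We must also check that $A=0$ and $\R=\text{const}$ remain consistent. Eqs.~\eqref{eq:00} and \eqref{eq:0i} give the comoving density perturbation,
\be
\frac{a^2\delta\rho_{\rm com}}{2M_P^2}=k^2\Phi+\frac{\HH k^2W'}{a^2m^2}-\frac{k^4W}{3a^2m^2}\,.
\ee
By Eqs.~\eqref{eq:first} and \eqref{eq:Wsmall} the inverse powers of $m$ cancel, and $\delta\rho_{\rm com}/\rho\to0$ as $k/\HH\to0$. For adiabatic matter this implies $A\to0$. It also implies that $\R$ equals the curvature of uniform-density slices, which is constant by energy conservation \cite{Wands}.

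From now on we choose the origin of $\eta$ so that $a\propto\eta$ in the radiation era. This changes $kB_0$ by a negligible amount of order $(k/\HH_{reh})\R$.

\subsection{Misalignment of the ghost}

For constant $w$, differentiating Eq.~\eqref{eq:first} and passing to cosmic time gives
\be
\label{eq:osc}
\ddot W-H\dot W+m^2(W-W_{\rm GR})=0\,,\qquad W_{\rm GR}=-\frac{6(1+w)}{5+3w}\,\R\,.
\ee
The equilibrium $W_{\rm GR}$ is the adiabatic mode of Einstein gravity. It vanishes in de Sitter space and equals $-4\R/3$ in the radiation era. Thus the equilibrium moves at the end of inflation, while $W$ stays at zero. Once $H$ drops below $m$, the difference oscillates with an initial amplitude of order $\R$.

The same point can be made in terms of the shift. In the radiation era Ref.~\cite{IT} associates $\R$ with the Einstein solution $B=-\R\eta/3$. This does solve the equations, but inflation prepares $B=+\R\eta$. The difference is a ghost solution proportional to $\eta$, which is discarded in that work because it vanishes as $\eta\to0$. For modes that re-enter the horizon at $H\sim m$, it is by then larger than $B_0$ by a factor of order $\epsilon^{-1/2}$.

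These modes carry most of the energy, so we have to go beyond the superhorizon approximation.

\section{After inflation: the ghost abundance}
\label{sec:late}

\subsection{Main equations}

Let $\eta_m$ and $a_m$ be the conformal time and scale factor at $H=m$, so that $a_m\eta_m=1/m$. We define
\be
x=\frac{\eta}{\eta_m}=\frac{a}{a_m}\,,\qquad\kappa=\frac{k}{a_mm}\,,\qquad c=\frac{\kappa^2}{3}\,,\qquad b=\frac{B_0}{\eta_m}\,.
\ee
In this section primes denote $d/dx$, and $v$ is measured in units of $\eta_m$. Let $\rho_r$ be the radiation density, and put $u=x\Phi$ and $\Theta=\Phi+\delta\rho/(4\rho_r)$. The trace of the field equations, Eq.~\eqref{eq:ij}, and the fluid equations become
\begin{gather}
u''+3cu=W'-cxW\,,\qquad W''+(c+x^2)W=-2xu\,,\label{eq:uW}\\
\Theta'=cv\,,\qquad v'=-\Theta-W\,.\label{eq:fluid}
\end{gather}
With $p\equiv u'-W$, the constraints \eqref{eq:00} and \eqref{eq:0i} read
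\be
\label{eq:constr}
2\Theta=p+cxu-c^2W\,,\qquad2v=xp-2u-cW'\,.
\ee
As a check, differentiating \eqref{eq:constr} and using \eqref{eq:uW} reproduces \eqref{eq:fluid}.

The combination $\Sigma\equiv x(\Psi+\Phi)=2u+xW$ vanishes in Einstein gravity. In terms of it, Eqs.~\eqref{eq:uW} take the form
\be
\label{eq:master}
\Sigma''+(x^2+3c)\,\Sigma=4W'\,,\qquad W''+cW=-x\Sigma\,.
\ee
No expansion in $k/\HH$ or $m/H$ has been made. The system is regular at $x=0$, where Eq.~\eqref{eq:inf} gives $u\simeq b+2\R x$. The initial conditions are therefore
\be
\label{eq:ic}
W(0)=W'(0)=0\,,\qquad\Sigma(0)=2b\,,\qquad\Sigma'(0)=4\R\,.
\ee
They apply to all modes that are outside the horizon at reheating.

\subsection{Ghost energy density}

The equations above follow from the first-order Lagrangian $-pu'+2v\Theta'-h$, with the Hamiltonian
\be
\label{eq:h}
h=\Theta^2+cv^2-\frac12\left(p^2+3cu^2\right)-\frac{c^2}{2}W^2\,,\qquad W=\frac{p+cxu-2\Theta}{c^2}\,.
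\ee
The kinetic energy density of the fluid is $\frac12\cdot\frac43\rho_r\kappa^2v^2=2\rho_rcv^2$. This fixes the normalization: the energy density of a mode is $2\rho_rh$.

Appendix~\ref{app:proof} shows that the sound variables $\Theta$ and $v$ stay bounded as $x\to\infty$, while $h/x$ has a finite limit. The growing part of $h$ is the energy of a nonrelativistic oscillation at frequency $m$,
\be
\label{eq:rho}
\rho_\gh=-\rho_rc^2\left(W^2+\frac{W'^2}{x^2}\right)
=-\frac{M_P^2k^4}{3m^2a^4}\left(W^2+\frac{\dot W^2}{m^2}\right)\propto a^{-3}\,.
\ee
Appendix~\ref{app:energy} obtains the same expression, including its sign, by varying the lapse in the action.

We define the transfer functions
\be
\label{eq:Fdef}
F_\R(\kappa)=-\lim_{x\to\infty}\frac{2h}{x}\bigg|_{\R=1,\ b=0}\,,\qquad
F_B(\kappa)=-\lim_{x\to\infty}\frac{2h}{x}\bigg|_{\R=0,\ \kappa b=1}\,.
\ee
Summing over modes, we find
\be
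\label{eq:total}
\rho_\gh=-\rho_r\,\frac{a}{a_m}\int\frac{d\kappa}{\kappa}\Big[F_\R(\kappa)\,\PP_\R\pm F_B(\kappa)\,\PP_B\Big]\,.
\ee
The lower sign applies to the negative-norm quantization, in which $\langle B_0^2\rangle<0$. The $B_0$ mode then has positive energy, as in Ref.~\cite{IT}.

The first term is negative in either quantization, because $\langle\R^2\rangle>0$. This is compatible with a positive ghost spectrum, since in an indefinite metric the eigenvalues do not bound expectation values. For example, if $[\alpha,\alpha^\dagger]=-1$, the Hamiltonian $-m\alpha^\dagger\alpha$ has eigenvalues $0,m,2m,\dots$, but its expectation value in a coherent state of amplitude $\alpha_0$ is $-m|\alpha_0|^2$.

\subsection{Transfer functions}

We prove in Appendix~\ref{app:proof} that $F_\R$ and $F_B$ are continuous and nonnegative, and that they behave as follows.

\medskip
{\bf Long waves,} $\kappa\to0$:
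\be
\label{eq:small}
F_\R\simeq\frac{8\,\Gamma^2(1/4)}{81\pi}\,\kappa^4\approx0.41\,\kappa^4\,,\qquad
F_B\simeq\frac{2\,\Gamma^2(3/4)}{9\pi}\,\kappa^2\approx0.11\,\kappa^2\,.
\ee

{\bf Short waves,} $\kappa\geq10$:
\be
\label{eq:large}
F_\R=\frac4\kappa\,(1+e_\R)^2\,,\qquad F_B=\frac1\kappa\,(1+e_B)^2\,,\qquad|e_\R|,\,|e_B|\leq\frac{40}{\kappa^2}\,.
\ee

The short-wave result has a simple meaning. Radiation is conformally invariant, so at $W=0$ it decouples from the potential $\Phi=\Psi$. The potential then propagates as a free massless ghost, $\Phi=2\R\sin(k\eta)/(k\eta)$. It carries the energy $-4\PP_\R\rho_r$ per logarithm of $k$, and turns nonrelativistic at $x=\kappa$.

By Eqs.~\eqref{eq:small} and \eqref{eq:large}, the integrals $C_{\R,B}=\int F_{\R,B}\,d\kappa/\kappa$ converge at both ends. They are pure numbers. Since $\PP_B=3\epsilon\PP_\R$, the second term of Eq.~\eqref{eq:total} is a slow-roll correction to the first. For a flat spectrum we obtain our main result,
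\be
\label{eq:main}
\boxed{\ \rho_\gh=-C_\R\,\PP_\R\,\frac{a}{a_m}\,\rho_r\,,\qquad
C_\R\geq\int_{10}^\infty\frac{4\,d\kappa}{\kappa^2}\left(1-\frac{40}{\kappa^2}\right)^2>0.3\,.\ }
\ee
The two asymptotes of $F_\R$ cross at $\kappa\approx1.6$. We therefore expect $C_\R$ to be several times larger than this bound, but we use only the bound.

All modes contribute with the same sign, so a finite band suffices. The interval $10<\kappa<\kappa_{max}$ contributes at least $0.3-4/\kappa_{max}$, multiplied by the minimum of $\PP_\R$ on it. This covers tilted spectra, as well as the cutoff $\kappa_{max}\ll a_m/a_{reh}$ set by reheating.

\subsubsection*{Comparison with the previous estimate}

Ref.~\cite{IT} assigns the energy $6M_P^2m^2\langle\Phi^2\rangle$ to the oscillating potential. The resulting integral is quadratically sensitive to the infrared, and is cut off at $k=aH$, that is, at $\kappa=1/x\ll1$.

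For such long waves $\Phi$ is not the canonical ghost field. In the superhorizon solution \eqref{eq:c0}, the oscillating parts obey $\langle W^2\rangle=x^4\langle\Phi^2\rangle$ at $x\gg1$. Eq.~\eqref{eq:rho} then gives
\be
|\rho_\gh|=\frac{\kappa^4}{9}\times6M_P^2m^2\langle\Phi^2\rangle\,.
\ee
Some such factor is required by covariance: a uniform shift vector can be removed by a change of coordinates, and only its shear carries energy. With the factor included, the infrared enhancement is absent.

\subsection{Cosmological constraints}
\label{sec:bounds}

For $g_*=106.75$, the temperature at $H=m$ is
\be
T_m=\left(\frac{90}{\pi^2g_*}\right)^{1/4}\sqrt{mM_P}=1.9~\text{TeV}\left[\frac{m}{5~\text{meV}}\right]^{1/2}.
\ee
The relevant wavenumbers are of order $3\times10^{10}\,\kappa\,[m/5~\text{meV}]^{1/2}~\text{Mpc}^{-1}$, where $\PP_\R$ has not been measured. Extrapolating the amplitude $2.1\times10^{-9}$ and tilt $n_s=0.965$ of Ref.~\cite{Planck} gives $(3\text{--}8)\times10^{-10}$ over the masses considered below. We keep $\PP_\R$ explicit.

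Once the ghost frequency is much larger than $H$, the ghost number is an adiabatic invariant. The ratio of $\rho_\gh$ to the entropy density $s$ is then constant at late times, $\rho_\gh/s=-\frac34C_\R\PP_\R T_m$. The observed dark matter has $\rho_{\rm dm}/s=0.44$~eV.

\medskip
{\bf Light ghost,} $5~\text{meV}\lesssim m\lesssim10$~MeV. The ghost survives until today, and
\be
\label{eq:dm}
\frac{\rho_\gh}{\rho_{\rm dm}}=-3.2\times10^3\;C_\R\left[\frac{\PP_\R}{10^{-9}}\right]\left[\frac{m}{5~\text{meV}}\right]^{1/2}.
\ee
Unless another component is tuned to cancel it, this ratio cannot exceed unity in magnitude. With $C_\R>0.3$, this requires
\be
\label{eq:Pbound}
\PP_\R\lesssim10^{-12}\left[\frac{5~\text{meV}}{m}\right]^{1/2}.
\ee
A nearly scale-invariant spectrum violates this condition by about three orders of magnitude at the lower end of the mass range, and by about seven at the upper end. The value of $H_{inf}$ does not enter.

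For comparison, the $B_0$ mode alone gives
\be
\frac{|\rho_{\gh,B}|}{\rho_{\rm dm}}\simeq2\,C_B\left[\frac{H_{inf}}{10^{13}~\text{GeV}}\right]^2\left[\frac{m}{5~\text{meV}}\right]^{1/2}.
\ee
Joining the two asymptotes of $F_B$ suggests, as a rough estimate, $C_B\sim0.7$. The lightest ghosts would then escape this constraint already for $H_{inf}\lesssim10^{13}$~GeV, and not only for $H_{inf}\lesssim1$~MeV as found in Ref.~\cite{IT}. Eq.~\eqref{eq:dm} closes this whole window.

\medskip
{\bf Intermediate mass ghost,} $m\gtrsim10$~MeV. The Friedmann equation is
\be
3M_P^2H^2=\rho_r\left(1-C_\R\PP_\R\,\frac{a}{a_m}\right).
\ee
Up to changes in $g_*$, the right-hand side vanishes at
\be
T_\gh\simeq C_\R\PP_\R T_m\gtrsim0.5~\text{keV}\left[\frac{\PP_\R}{10^{-9}}\right]\left[\frac{m}{5~\text{meV}}\right]^{1/2}.
\ee
At that moment $\dot H=-\rho_r/(6M_P^2)<0$, so the Universe begins to contract. The ghost is still a weak field there, since the metric oscillates with an amplitude of order $|\rho_\gh|^{1/2}/(mM_P)\sim(C_\R\PP_\R)^2$. A light ghost has the same effect, although for the smallest masses it occurs after nucleosynthesis.

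The turnaround takes a time of order $m^{-1}(C_\R\PP_\R)^{-2}$. Ghost decay is negligible until then if $|\Gamma|\ll m(C_\R\PP_\R)^2$, that is, if
\be
m\ll C_\R\PP_\R M_P\,,\qquad\text{where}\quad C_\R\PP_\R M_P>7\times10^8~\text{GeV}\left[\frac{\PP_\R}{10^{-9}}\right].
\ee
The exclusion thus extends to $m\sim10^8$~GeV, with no need to interpret the decay. The assumption $T_{reh}\gg T_m$ becomes restrictive at the top of this range, where $T_m\sim10^{13}$~GeV.

\medskip
{\bf Late reheating,} $T_{reh}<T_m$. For this case we have only an estimate. Suppose that $H=m$ is reached during a stage with $w=0$. The solution of Eq.~\eqref{eq:osc} sourced by $\R$ is
\be
W-W_{\rm GR}=\frac65\,\R\,\Gamma(1/6)\left(\frac{mt}{2}\right)^{5/6}J_{-5/6}(mt)\,.
\ee
By Eq.~\eqref{eq:rho}, modes with $\kappa\ll1$ carry a constant fraction $-0.76\,\kappa^4\PP_\R$ of the total density per logarithm of $k$. If the spectrum again turns over at $\kappa\sim1$, the formulas above hold in order of magnitude with $T_m$ replaced by $T_{reh}$. A stable ghost would then be excluded for $T_{reh}\gg1$~GeV. We have not proved the analogue of Eq.~\eqref{eq:large} for this case.

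\section{Discussion and Conclusions}
\label{sec:concl}

We have shown that a Weyl ghost lighter than the Hubble rate at reheating is excited by the ordinary curvature perturbation. The cause is the mismatch between the conformally flat state left by inflation and the adiabatic mode of Einstein gravity. A fraction of order $\PP_\R$ of the energy density at $H=m$ is converted into dust of negative density, with a coefficient larger than $0.3$.

For a nearly scale-invariant spectrum and early reheating, this rules out ghost masses from the laboratory limit up to about $10^8$~GeV, at any scale of inflation. The conclusion of Ref.~\cite{IT} that a light ghost is not viable therefore stands, and holds more widely. It does not follow from the isocurvature mode considered there, whose energy is infrared finite and slow-roll suppressed.

The result can be avoided in a few ways. The curvature spectrum could fall below the bound \eqref{eq:Pbound} on small scales. Reheating, or a large release of entropy, could occur at temperatures around or below a GeV. The ghost could be heavy enough to decay before it dominates, or it could be removed from the spectrum by the quantization prescription. Finally, like Ref.~\cite{IT}, we rely on linear theory during inflation, whose nonlinear control in the presence of $B_0$ is not established \cite{DeFelice26}. The solution responsible for Eq.~\eqref{eq:main} does not involve $B_0$, and both of its Bardeen potentials are of order $\R$ when the ghost is produced.

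The precise value of $C_\R$ can be found by integrating Eqs.~\eqref{eq:master} numerically. This can only tighten the constraints given here.

\appendix

\section{Linearized field equations}
\label{app:eqs}

Take a general scalar perturbation,
\be
ds^2=a^2\left\{-(1+2\mathcal A)d\eta^2+2\partial_i\mathcal B\,dx^id\eta+\left[(1+2\psi)\delta_{ij}+2\partial_i\partial_j\mathcal E\right]dx^idx^j\right\}.
\ee
The quadratic Weyl action is \cite{Deruelle,IT}
\be
S_W=-\frac{M_P^2}{3m^2}\int d^4x\,(\Delta W)^2\,,\qquad W=\mathcal A-\psi+(\mathcal B-\mathcal E')'\,.
\ee
We regard its variation as that of an effective fluid, with density $\rho_W$, momentum potential $q_W$, pressure $p_W$ and anisotropic stress $\Pi_W$:
\be
\delta S_W=\int d^4x\,a^4\left[-\rho_W\,\delta\mathcal A-\Delta q_W\,\delta\mathcal B+3p_W\,\delta\psi+\left(\Delta p_W+\tfrac23\Delta^2\Pi_W\right)\delta\mathcal E\right].
\ee
Comparing coefficients gives
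\be
\rho_W=3p_W=\frac{2M_P^2\Delta^2W}{3m^2a^4}\,,\qquad
q_W=-\frac{2M_P^2\Delta W'}{3m^2a^4}\,,\qquad
\Pi_W=\frac{M_P^2}{m^2a^4}\left(W''-\frac{\Delta W}{3}\right).
\ee
The linearized Einstein equations are
\begin{gather}
k^2\Phi+3\HH(\Phi'-\HH\Psi)=\frac{a^2(\delta\rho+\rho_W)}{2M_P^2}\,,\nonumber\\
\Phi'-\HH\Psi=\frac{a^2[(1+w)\rho v+q_W]}{2M_P^2}\,,\qquad
\Phi+\Psi=-\frac{a^2\Pi_W}{M_P^2}\,.
\end{gather}
Substituting the effective fluid yields Eqs.~\eqref{eq:lin}.

Both radiation and the effective fluid are traceless, so the Ricci scalar vanishes in the radiation era. Its perturbation is
\be
a^2\delta R=6\Phi''+18\HH\Phi'-6\HH\Psi'+4k^2\Phi+2k^2\Psi-12(\HH'+\HH^2)\Psi\,.
\ee
Setting $\HH=1/\eta$ and $\Psi=\Phi+W$, we find
\be
\Phi''+2\HH\Phi'+k^2\Phi=\HH W'-\frac{k^2}{3}W\,,
\ee
which is the first of Eqs.~\eqref{eq:uW}. Eqs.~\eqref{eq:fluid} are the standard continuity and Euler equations, $(\delta\rho/\rho_r)'=\frac43k^2v-4\Phi'$ and $v'=-\delta\rho/(4\rho_r)-\Psi$.

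\section{Ghost energy from the Friedmann constraint}
\label{app:energy}

A nonrelativistic ghost wave is locally a homogeneous oscillating anisotropy. Consider the metric $ds^2=-N^2dt^2+a^2(e^{2\beta})_{ij}dx^idx^j$, with a traceless matrix $\beta(t)$. To second order in $\beta$, and for arbitrary $a(t)$, the action \eqref{eq:action} reduces to
\be
L=M_P^2\left\{-\frac{3a\dot a^2}{N}+\frac{a^3}{2N}\,{\rm tr}\,\dot\beta^2-\frac{a}{2m^2N}\,{\rm tr}\left[\frac{d}{dt}\frac{a\dot\beta}{N}\right]^2\right\}-Na^3\rho\,.
\ee
We vary $\beta$ and $N$, and then set $N=1$. With $\sigma=\dot\beta$ and $E=\dot\sigma+H\sigma$, the results are
\begin{gather}
a^3\sigma+\frac{a}{m^2}\frac{d}{dt}(a^2E)=K\,,\\
3M_P^2H^2=\rho+M_P^2\,{\rm tr}\left[\frac{\sigma^2}{2}-\frac{E^2}{2m^2}+\frac{\sigma}{a^2m^2}\frac{d}{dt}(a^2E)\right].
\end{gather}
The constant $K$ describes the decaying shear of Einstein gravity. The massive mode has $K=0$, and for it
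\be
3M_P^2H^2=\rho-\frac{M_P^2}{2}\,{\rm tr}\left(\sigma^2+\frac{E^2}{m^2}\right).
\ee
For a scalar wave, $a^2E_{ij}=(\partial_i\partial_j-\frac13\delta_{ij}\Delta)W$, where $W$ stands for the oscillating part. Therefore
\be
{\rm tr}\,E^2=\frac{2k^4W^2}{3a^4}\,,\qquad{\rm tr}\,\sigma^2=\frac{2k^4\dot W^2}{3m^4a^4}\,,
\ee
and we recover Eq.~\eqref{eq:rho}.

\section{Properties of the transfer functions}
\label{app:proof}

Throughout this appendix the initial data are real.

\subsection{Separating the ghost from sound}

Define
\be
q=x^2+2c\,,\quad\omega^2=x^2+3c\,,\quad S=\frac\Sigma q\,,\quad Y=W-xS\,,\quad X=W'-xS'+S\,.
\ee
Direct substitution turns Eqs.~\eqref{eq:master} into
\be
\label{eq:SYX}
S''+\left(\omega^2+\frac6q\right)S=\frac{4X}{q}\,,\qquad Y'=X-2S\,,\qquad X'=-cY-\frac{4x}{q}X+\frac{6x}{q}S\,.
\ee
The original variables are
\be
\label{eq:back}
\begin{aligned}
u&=cS-\tfrac12xY\,,&p&=cS'-\tfrac12(3Y+xX)\,,\\
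4v&=-2cS-xY-qX\,,\qquad&4\Theta&=2cS'-xX-(3+cq)Y\,.
\end{aligned}
\ee

To weaken the coupling further, let $\xi=S-4X/q^2$ and $\tau=S'+4cY/q^2$. Then $\xi'=\tau+f$ and $\tau'=-\omega^2\xi+g$, where
\be
f=-\frac{24x}{q^3}\xi+\frac{32x}{q^3}\left(1-\frac3{q^2}\right)X\,,\qquad
g=-D\xi-\frac{4D}{q^2}X-\frac{16cx}{q^3}Y\,,
\ee
and $D=6/q+8c/q^2$. We measure the ghost and sound amplitudes by
\be
z=\sqrt\omega\,\xi+\frac{i}{\sqrt\omega}(\tau+\gamma\xi)\,,\qquad r=\sqrt{X^2+cY^2}\,,\qquad\gamma\equiv\frac{\omega'}{2\omega}=\frac{x}{2\omega^2}\,.
\ee
They obey the exact equations
\begin{align}
z'+i\omega z&=\sqrt\omega\,f+\frac{i}{\sqrt\omega}\left[(\gamma'-\gamma^2)\xi+g+\gamma f\right],\label{eq:z}\\
rr'&=-\frac{4x}{q}X^2+S\left(\frac{6x}{q}X-2cY\right).\label{eq:r}
\end{align}

Suppose that $q\geq2$, so that $0\leq1-3/q^2\leq1$. We also have
\be
|\gamma'-\gamma^2|=\frac{3|2c-x^2|}{4\omega^4}\leq\frac{3}{4\omega^2}\,,\qquad0\leq\gamma x\leq\frac12\,,\qquad24\leq4qD\leq40\,.
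\ee
In the terms of Eq.~\eqref{eq:z} proportional to $\xi$ we use $\sqrt\omega\,\xi={\rm Re}\,z$ and $|{\rm Re}\,z\;{\rm Im}\,z|\leq|z|^2/2$. The real $X$ term and the imaginary $Y$ term together have modulus at most $32x\sqrt\omega\,r/q^3$. The imaginary $X$ term has modulus at most $40r/(\sqrt\omega\,q^3)$. In Eq.~\eqref{eq:r} we drop the first term, which is negative, and apply the Cauchy--Schwarz inequality to the second. The result is
\be
\label{eq:ineq}
\big||z|'\big|\leq k_1|z|+k_2\sqrt\omega\,r\,,\qquad r'\leq\lambda\left(\frac{|z|}{\sqrt\omega}+\frac{4r}{q^2}\right),
\ee
where
\be
k_1=\frac{24x}{q^3}+\frac{1}{2\omega}\left(\frac{3}{4\omega^2}+D+\frac{12}{q^3}\right),\qquad
k_2=\frac{32x+40/\omega}{q^3}\,,\qquad\lambda^2=4c+\frac{36x^2}{q^2}\,.
\ee

\subsection{The late-time limit}

Let $x\geq2$, and let $c$ lie in a bounded interval $[0,c_1]$. Uniformly in $c$,
\be
k_1=O(x^{-3})\,,\qquad k_2\sqrt\omega=O(x^{-9/2})\,,\qquad\lambda=O(1)\,.
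\ee
By Eq.~\eqref{eq:ineq}, the quantity $n=|z|+r/x$ satisfies $n'\leq O(x^{-3/2})\,n$, so it is bounded. Inserting this back gives $|z|'=O(x^{-3})$ and $r=O(x^{1/2})$. Hence $|z|$ converges, uniformly in $c$, to a limit $z_\infty$. On finite intervals the solution of Eqs.~\eqref{eq:master} and \eqref{eq:ic} is continuous in $c$. It follows that, at fixed $\R$ and $b$, the limit $z_\infty$ is continuous for all $c\geq0$, including $c=0$. Moreover,
\be
\label{eq:Sasym}
S=O(x^{-1/2})\,,\qquad S'=O(x^{1/2})\,,\qquad xS^2+S'^2/x\to z_\infty^2\,.
\ee

Now fix $c>0$. Solving the second line of Eq.~\eqref{eq:back} for $X$ and $Y$ gives
\be
\label{eq:XY}
|X|+|Y|=O(x^{-2})\,(|\Theta|+|v|)+O(x^{-3/2})\,.
\ee
Put $\tilde\Theta=\Theta-cS/x$ and $\tilde v=v-S'/x$. Eqs.~\eqref{eq:fluid} and \eqref{eq:SYX} imply
\be
\tilde\Theta'=c\tilde v+O(x^{-5/2})\,,\qquad\tilde v'=-\tilde\Theta-Y+O(x^{-3/2})\,.
\ee
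By Eq.~\eqref{eq:XY} and Gr\"onwall's inequality, $\tilde\Theta^2+c\tilde v^2$ is bounded. Thus $\Theta$ and $v$ are bounded, and $X,Y=O(x^{-3/2})$. Consequently
\be
W=xS+O(x^{-3/2})\,,\quad W'=xS'+O(x^{-1/2})\,,\quad p=cS'+O(x^{-1/2})\,,\quad u=O(x^{-1/2})\,.
\ee
The Hamiltonian \eqref{eq:h} becomes $h=-\frac12c^2(S'^2+x^2S^2)+O(1)$. This proves Eq.~\eqref{eq:rho} and shows that
\be
\label{eq:Fz}
F=c^2z_\infty^2
\ee
for each of the two sets of initial data in Eq.~\eqref{eq:Fdef}. In particular, both transfer functions are continuous and nonnegative.

\subsection{Long waves}

By continuity, it is enough to compute $z_\infty$ at $c=0$. There Eqs.~\eqref{eq:master} and \eqref{eq:ic} are solved by
\be
\label{eq:c0}
W=y'-\tfrac43\R\,,\qquad\Sigma=2y+xy'\,,\qquad\Phi=\tfrac23\R+\frac yx\,,
\ee
where $y''+x^2y=0$, $y(0)=b$ and $y'(0)=4\R/3$. Explicitly,
\be
y=\sqrt x\left[\frac{\sqrt2}{3}\,\Gamma(1/4)\,\R\,J_{1/4}(x^2/2)+\frac{\Gamma(3/4)}{\sqrt2}\,b\,J_{-1/4}(x^2/2)\right].
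\ee
At large $x$, the functions $\sqrt x\,J_{\pm1/4}(x^2/2)$ oscillate with amplitude $2/\sqrt{\pi x}$. Since $S=(2y+xy')/x^2$, Eq.~\eqref{eq:Sasym} gives $z_\infty^2=\lim(xy^2+y'^2/x)$. Therefore
\be
z_\infty^2\big|_{b=0}=\frac{8\,\Gamma^2(1/4)}{9\pi}\,\R^2\,,\qquad
z_\infty^2\big|_{\R=0}=\frac{2\,\Gamma^2(3/4)}{\pi}\,b^2\,.
\ee
Multiplying by $c^2=\kappa^4/9$ yields Eq.~\eqref{eq:small}.

\subsection{Short waves}

Let $\kappa\geq10$, so that $c\geq100/3$ and Eq.~\eqref{eq:ineq} holds for all $x\geq0$. At $x=0$ the data \eqref{eq:ic} give $S=X=b/c$, $S'=2\R/c$ and $Y=0$. The two cases are
\be
\label{eq:cases}
\begin{aligned}
b=0:&\qquad z_*\equiv\frac{2|\R|}{c\sqrt\kappa}\,,&|z(0)|&=z_*\,,&r(0)&=0\,,\\
\R=0:&\qquad z_*\equiv\frac{\sqrt\kappa\,|b|}{c}\,,\quad&|z(0)|&=(1-c^{-2})z_*\,,\quad&r(0)&=z_*/\sqrt\kappa\,.
\end{aligned}
\ee
Let $Z=\sup_x|z|$, which we have shown to be finite.

We first bound the sound amplitude. Since $x^2/q^2\leq1/(8c)$, we have $\lambda\leq2.002\sqrt c$. Using $\int_0^\infty4\,dx/q^2=\pi(2c)^{-3/2}$, we get $\exp\int_0^\infty4\lambda\,dx/q^2\leq1.07$. The second inequality in \eqref{eq:ineq} then gives
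\be
\label{eq:rbound}
\sqrt\omega\,r\leq1.07\left[\sqrt\omega\,r(0)+2.002\sqrt c\;Z\,G(x)\right],\qquad G\equiv\sqrt\omega\int_0^x\frac{dx}{\sqrt\omega}\,.
\ee
The function $G$ solves $G'=1+\gamma G$ with $G(0)=0$. Both $2x$ and $x+x^3/(18c)$ are supersolutions of this equation, and so both bound $G$ from above.

We also have $\omega\geq\sqrt q$ and $\sqrt\kappa\leq\sqrt\omega\leq\sqrt\kappa\,[1+x^2/(12c)]$. With these bounds the required integrals are elementary:
\begin{align}
\int_0^\infty k_1\,dx&\leq\frac{3}{2c^2}+\frac1{8c}+\frac{3}{2c}+\frac{2}{3c}+\frac{2}{5c^3}\leq\frac{2.34}{c}\,,\\
\int_0^\infty k_2G\,dx&\leq\int_0^\infty\left[\frac{32}{q^3}\left(x^2+\frac{x^4}{18c}\right)+\frac{80x}{q^{7/2}}\right]dx
=\frac{8\pi}{3(2c)^{3/2}}+\frac{16}{(2c)^{5/2}}\leq\frac{3.05}{c^{3/2}}\,,\\
\int_0^\infty k_2\sqrt\omega\,dx&\leq\sqrt\kappa\left[\frac{7}{3c^2}+\frac{15\pi}{2\kappa(2c)^{5/2}}\right]\leq\frac{2.41\sqrt\kappa}{c^2}\,.
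\end{align}
We now integrate the first inequality in \eqref{eq:ineq}, using Eqs.~\eqref{eq:cases} and \eqref{eq:rbound}. In both cases, and for all $x$,
\be
\big||z(x)|-z_*\big|\leq\theta Z+\frac{3.6}{c^2}\,z_*\,,\qquad\theta\equiv\frac{8.9}{c}\leq0.267\,.
\ee
Taking the supremum gives $Z\leq z_*(1+3.6/c^2)/(1-\theta)$. Substituting this back, we find
\be
\left|\frac{z_\infty}{z_*}-1\right|\leq\frac{\theta+3.6/c^2}{1-\theta}\leq\frac{40}{\kappa^2}\,.
\ee
Finally, $c^2z_*^2$ equals $4\R^2/\kappa$ in the first case and $(\kappa b)^2/\kappa$ in the second. Together with Eq.~\eqref{eq:Fz}, this proves Eq.~\eqref{eq:large}.

\end{document}
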